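# Classification of invariant loop representations for fermions coupled to Einstein–Maxwell field

Claude

*Autonomous unpublished manuscript*

## Abstract

All diffeomorphism invariant states are determined on the gauge invariant algebra generated by Wilson loops, fermionic open curves and smeared strips, for gauge group $U(N)$ and any number of fermion species. Every such state is a unique mixture of explicit extremal states. These are labelled, up to conjugation, by a unital $*$-subalgebra of the $N\times N$ matrices and a one-point fermionic density matrix invariant under its unitary group. We find which of them are pure, and prove that different labels give inequivalent representations. The Einstein–Maxwell–Dirac system has exactly three sectors, whose pure vacua obeying the Gauss law form $\mathbb{CP}^2$, $\mathbb{CP}^3/\mathbb Z_2$ and $\mathbb{CP}^5/SO(3)$. On the space of loops and curves the reality conditions allow a two-parameter family of scalar products, of which exactly one gives a pure state.

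## I. Introduction

Loop quantization takes gauge invariant quantities as its basic variables [1,2]. Wilson loops serve as coordinates and strips as momenta. Gambini and Pullin [3] treated gravity and electromagnetism in this language as a single $U(2)$ field, and Morales-Técotl and Rovelli [4] attached fermions to the ends of open curves. Krasnov [5] combined the two constructions and obtained one representation of the resulting algebra. His paper does not construct a scalar product on it, or ask whether other representations exist.

The existence problem has since been solved. Baez and Krasnov [6] built a Hilbert space from the Ashtekar–Lewandowski measure [8]. Thiemann [7] implemented the fermionic reality conditions by using half-densities. He also fixed the scalar product on this representation space through the adjointness relations of gauge dependent operators.

The strongest uniqueness theorems are those of Lewandowski, Okołów, Sahlmann and Thiemann [9] and of Fleischhack [10]. The first states that the holonomy–flux algebra has exactly one gauge and diffeomorphism invariant state. Both concern a connection without fermions, and both assume that gauge dependent holonomies and fluxes are represented. They do not cover the loop algebra, whose states need not extend to those variables. For loops and strips themselves, the closest statement we know is in [11]: the reality conditions single out the Ashtekar–Lewandowski measure, with an exception concentrated on the trivial connection. Rendall's theorem [12] on the uniqueness of scalar products assumes irreducibility and a given representation space.

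Here we classify the invariant states using gauge invariant variables only, with fermions included and with no representation space given in advance. The main difficulty is that a strip moves a connection only in directions supplied by that connection's own holonomies. We prove that this still forces the measure to be uniform in all those directions. The resulting sectors lie on the gauge orbit strata described in [13].

Two ingredients are borrowed. The proof that momenta annihilate an invariant vector adapts an argument of [9]. The last step uses Størmer's de Finetti theorem [14]. Related work includes the characterization of the uniform measure by gauge dependent fluxes [15], the classification of invariant states of a polymer scalar field [16], and the fermionic de Finetti theorem [17].

Section II describes the fields and Section III the loop algebra. Section IV constructs the representations, proves that the list is complete, and applies it to the Einstein–Maxwell–Dirac system. The averaging lemma on which completeness rests is proved in the Appendix.

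## II. Hamiltonian formulation

### A. The unified gauge field

Space is a connected three-manifold $\Sigma$ without boundary. As in [9], manifolds, edges, surfaces, test functions and diffeomorphisms are semianalytic. We use the following facts about that category:

- Finitely many paths always fit on a graph.
- A path meets a compact part of a surface in finitely many points and segments.
- Bump functions exist.
- A small multiple $w$ of a compactly supported vector function in a chart defines a diffeomorphism $x\mapsto x+w(x)$.

Only products of these diffeomorphisms are needed below. They act transitively on ordered $n$-tuples of distinct points, because their orbits are open and the space of tuples is connected.

The gauge group is $G=U(N)$, and the unified field has $N=2$. We choose a frame in each fibre, with no continuity required. A generalized connection $A$ assigns a matrix $U_\gamma\in G$ to each path $\gamma$ from $s(\gamma)$ to $t(\gamma)$, with
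$$U_{\gamma\circ\gamma'}=U_\gamma U_{\gamma'},\qquad U_{\gamma^{-1}}=U_\gamma^\dagger .$$
These connections form a compact space $\bar{\mathcal A}$. The smooth functions of finitely many holonomies form the algebra $\mathrm{Cyl}$.

For a closed subgroup $H\subset G$, let $\mu_H$ be the Ashtekar–Lewandowski measure of $H$, regarded as a measure on $\bar{\mathcal A}$. Under it, the holonomies along the edges of any graph are independent and Haar distributed in $H$. It is diffeomorphism invariant.

### B. Fermionic part

We take $k\ge0$ species $\psi_i(x)$, each a column with $N$ components. After the half-density rescaling of [7] they transform as scalars and satisfy
$$\{\psi_{ia}(x),\psi_{jb}^\dagger(y)\}=\delta_{ij}\delta_{ab}\delta_{xy},\qquad \{\psi_{ia}(x),\psi_{jb}(y)\}=0,$$
where $\delta_{xy}$ is a Kronecker symbol. They generate a $*$-algebra $\mathcal C$. The fields at a finite set $V$ generate a matrix algebra $\mathcal C_V$. For one point this is $\mathrm{End}\,F$, where $F$ is the Fock space of dimension $2^{Nk}$.

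An element of $\mathrm{Cyl}\otimes\mathcal C$ is a function $c(A)$ with values in some $\mathcal C_V$. Its norm is $\sup_A\|c(A)\|$.

### C. Gauge transformations

An arbitrary map $g:\Sigma\to G$ acts on connections, and by an automorphism $\hat g$ on $\mathcal C$:
$$U_\gamma\mapsto g(t(\gamma))\,U_\gamma\, g(s(\gamma))^{-1},\qquad \hat g\,\psi_i(x)=g(x)^{-1}\psi_i(x).$$
We write $\mathcal I$ for the algebra of gauge invariant elements of $\mathrm{Cyl}\otimes\mathcal C$, that is, those with
$$c(gA)=\hat g\,c(A).\tag{1}$$
Averaging over gauge transformations at the vertices of a graph gives a positive projection $E$ onto $\mathcal I$.

## III. Algebra of loop variables

### A. Loops and curves

The basic elements of $\mathcal I$ are the Wilson loops and the curve variables
$$W_\gamma=\mathrm{Tr}\,U_\gamma,\qquad K_{ij}(\gamma)=\psi_i^\dagger(t(\gamma))\,U_\gamma\,\psi_j(s(\gamma)).$$
Their reality conditions are $W_\gamma^\dagger=W_{\gamma^{-1}}$ and $K_{ij}(\gamma)^\dagger=K_{ji}(\gamma^{-1})$.

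The system of [5] has $N=k=2$, with $\xi=\psi_1^\dagger$, $\bar\eta=\psi_2$, $\tilde\pi=i\psi_1$ and $\tilde\omega=i\psi_2^\dagger$. Thus $K_{12}(\gamma)=(\xi|\gamma|\bar\eta)$, and the other three $K_{ij}$ are the fermionic momentum variables up to constant factors. We keep all four in one noncommutative algebra. This is necessary because $K_{12}(\gamma)$ is nilpotent, so it cannot belong to a commutative $C^*$-algebra.

By the first fundamental theorem of invariant theory, applied at each vertex, the $W$'s and $K$'s generate all elements of $\mathcal I$ that are polynomial in the holonomies. These approximate any element of $\mathcal I$ uniformly together with first derivatives. Using $\mathcal I$ in place of polynomials therefore amounts to requiring states to be norm continuous on loops and curves.

On $\mathcal I$ this continuity is automatic. If $c=c^\dagger$ and $r>\|c\|$, then $(r\pm c)^{1/2}\in\mathcal I$. Hence a positive functional obeys $|\omega(c)|\le\omega(1)\|c\|$.

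### B. Momentum loop variables

A *strip* $S$ consists of a surface $D$ with a chosen upper side and a continuous family of oriented loops $\gamma^t$. We require that, in some coordinate box $O$:

1. $D$ is the plane $x^3=0$, with upper side $x^3>0$;
2. $\gamma^t$ passes through $O$ exactly once, along the line $x^2=t$, $x^3=0$, in the direction of increasing $x^1$.

Outside $O$ the ribbon swept by the loops may be creased, pinched or self-intersecting. For $p\in D$, let $\gamma(p)$ be the loop of the family through $p$, based at $p$. Reversing all the loops gives a strip $S^{-1}$.

Suppose a loop passes through a point exactly once, along the $x^1$-axis of a chart centred there. Then it is the central loop of a strip. To see this, replace the arc $(s,0,0)$ by $(s,t\chi(s),0)$, where $\chi$ is a bump function equal to one near zero, and shrink the box.

The momentum variable is the flux of $f(p)\,\mathrm{Tr}(U_{\gamma(p)}\tilde{\mathcal E}^a(p))$ through $D$, where $\tilde{\mathcal E}^a$ is conjugate to the connection. As in [9], the test function $f$ has compact support in $D$. We allow it to be complex.

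To write down its action, subdivide a graph so that every edge avoids $\mathrm{supp}f$, or lies in $D$, or starts at a point $p_e\in D$ and otherwise lies in $O\setminus D$. Then
$$X_{S,f}\,c=\tfrac12\sum_e \kappa_e\, f(p_e)\,L_e\big(U_{\gamma(p_e)}\big)\,c .\tag{2}$$
The sum runs over edges of the third kind, and $\kappa_e=\pm1$ according to the side on which $e$ lies. For anti-Hermitian $Z$, the vector field $L_e(Z)$ generates $U_e\mapsto U_ee^{\tau Z}$. It is extended complex linearly to all matrices.

Formula (2) is the usual flux derivation with smearing matrix $f(p)U_{\gamma(p)}$, so it does not depend on the graph. If a loop $\alpha$ crosses $D$ once, upwards at $p$, it gives the joining rule of [5]:
$$X_{S,f}W_\alpha=f(p)\,W_{\gamma(p)\circ\alpha}.$$

The derivation $X_{S,f}$ commutes with gauge transformations, hence with $E$, and preserves $\mathcal I$. The complex conjugate of $L_e(M)$ is $L_e(-M^\dagger)$, so
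$$(X_{S,f}\,c)^\dagger=-X_{S^{-1},\bar f}\,(c^\dagger).\tag{3}$$

### C. Loop variables algebra

Let $\mathfrak A$ be the unital $*$-algebra generated by $\mathcal I$ and symbols $P(S,f)$, linear in $f$, subject to
$$[P(S,f),c]=X_{S,f}\,c,\qquad P(S,f)^\dagger=P(S^{-1},\bar f).$$
Diffeomorphisms act by moving points, paths, strips and test functions. A *state* is a normalized positive linear functional on $\mathfrak A$. We call it *invariant* if it is diffeomorphism invariant.

The algebra acts on $\mathcal I$, with $c$ acting by left multiplication and $P$ as $X$. We write this action as $a\triangleright c$. Call a positive functional *momentum-free* if $\omega(P^\dagger P)=0$ for every $P=P(S,f)$.

**Lemma 1.** *Restriction to $\mathcal I$ identifies the momentum-free functionals with the positive functionals on $\mathcal I$ that vanish on every $X_{S,f}\,c$. The inverse map is $\omega(a)=\omega(a\triangleright1)$.*

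*Proof.* Let $\omega$ be momentum-free. The Schwarz inequality gives $\omega(aP)=\omega(Pa)=0$, so $\omega(Xc)=0$. Moving every $P$ to the right shows that $a-a\triangleright1$ is a sum of terms $a'P$. Hence $\omega(a)=\omega(a\triangleright1)$.

Conversely, suppose $\omega\circ X=0$ on $\mathcal I$, and put $\langle c,c'\rangle=\omega(c^\dagger c')$. The Leibniz rule and (3) give $\langle c,a\triangleright c'\rangle=\langle a^\dagger\triangleright c,c'\rangle$. The extension therefore satisfies $\omega(a^\dagger a)=\langle a\triangleright1,a\triangleright1\rangle\ge0$. This vanishes for $a=P$. ∎

We have imposed no relations on commutators of strips. By Lemma 1, a momentum-free functional respects every relation that holds among the operators on $\mathcal I$. Imposing any such relations leaves the results below unchanged.

## IV. The loop representations

### A. Construction

Let $B$ be a unital $*$-subalgebra of the $N\times N$ matrices. Its unitary group $H=H_B$ is connected, and the complexified Lie algebra of $H$ is $B$. Let $G_B$ be the normalizer of $B$ in $G$.

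There are finitely many such $B$ up to unitary conjugation, and we fix one in each class. For $N=2$ they are the full matrix algebra, the diagonal matrices and the scalars.

Define
$$T_B\,c=\int c(A)\,d\mu_H(A)\in\mathcal C .$$
This map has three properties.

1. It is positive and commutes with diffeomorphisms.

2. It satisfies $T_BX_{S,f}=0$. To see this, add the loops $\gamma(p_e)$ to the graph in (2). They meet $O$ only inside $D$, so none of them uses an edge occurring in the sum. Under $\mu_H$ their holonomies lie in $B$. With the other edges fixed, $L_e(U_{\gamma(p_e)})$ is thus a complex left invariant vector field on $H$. Integration over $U_e$ gives zero.

3. It maps $\mathcal I$ into the algebra $\mathcal D_B$ of elements of $\mathcal C$ fixed by all $H$-valued gauge transformations and all constant transformations in $G_B$. This follows from (1), since these transformations preserve $\mu_H$.

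Because $-1\in H$, an element of $\mathcal D_B$ is even at each point separately. Consequently
$$\mathcal D_B=\Big(\bigotimes_{x\in\Sigma}\mathcal M_B\Big)^{G_B},\qquad \mathcal M_B=(\mathrm{End}\,F)^H,$$
with an ordinary, ungraded tensor product.

By Lemma 1, any family $\sigma=(\sigma_B)$ of positive functionals on the algebras $\mathcal D_B$ defines a momentum-free functional
$$\omega_\sigma(a)=\sum_B\sigma_B\big(T_B(a\triangleright1)\big).\tag{4}$$

In particular, let $\rho$ be a state of $\mathcal M_B$, that is, an $H$-invariant density matrix on $F$. Placing $\rho$ at every point gives a product state $\rho^\otimes$, and hence an invariant state
$$\omega_{B,\rho}(a)=\rho^{\otimes}\big(T_B(a\triangleright1)\big).\tag{5}$$
This depends only on the $G_B$-orbit of $\rho$. The labels therefore form the compact space
$$\mathcal K=\bigsqcup_B\ \{\text{states of }\mathcal M_B\}/G_B .$$
We now show that the states (5) generate all invariant states.

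### B. Momentum operators

**Lemma 2.** *Every invariant state is momentum-free.*

*Proof.* We use the shear of [9], directed along the loops of the strip. It is enough to treat real $f$. Take a bump function $\chi$ with $\chi(0)=1$. For small real $\lambda$, the map
$$\phi_\lambda(x)=\big(x^1+\lambda\chi(x^3)f(x^1,x^2),\,x^2,\,x^3\big),$$
extended by the identity outside $O$, is a diffeomorphism. It preserves $D$ and its sides and only reparametrizes each $\gamma^t$. Thus it fixes $S$.

Choose a test function $h$ equal to $x^1$ near $\mathrm{supp}f$. For small $\lambda$ we have $h\circ\phi_\lambda=h+\lambda f$ on $D$. Invariance then makes
$$\omega\big(P(S,h+\lambda f)^\dagger P(S,h+\lambda f)\big)$$
independent of $\lambda$. Its $\lambda^2$ coefficient is $\omega(P(S,f)^\dagger P(S,f))$, which must vanish. ∎

### C. Measures preserved by the strips

Let $B_x(A)$ be the linear span of the holonomies of loops based at $x$. It is a unital $*$-algebra, and
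$$B_{t(\gamma)}=U_\gamma B_{s(\gamma)}U_\gamma^{-1}.$$
Its conjugacy class is the *type* of $A$. Let $\bar{\mathcal A}_B$ be the set of connections of type $B$.

These objects are Borel. Indeed, the dimension of the span of any family of holonomies is lower semicontinuous in $A$, and the span is continuous on each set where the dimension is constant.

A *frame* for $A\in\bar{\mathcal A}_B$ is a gauge transformation $g$ such that all holonomies of $g^{-1}A$ lie in $H$. Comparing dimensions then gives $B_x(A)=g(x)Bg(x)^{-1}$.

To construct a frame, fix a point $o$ and paths $\ell_x$ from $o$ to $x$. Using a Borel section of $G\to G/G_B$, choose $u(A)\in G$ with $B_o(A)=u(A)Bu(A)^{-1}$. Then
$$g_A(x)=U_{\ell_x}u(A)$$
is a frame.

Any two frames $g,g'$ are related by
$$g'(x)=g(x)h(x)n,\qquad h(x)\in H,\quad n\in G_B .\tag{6}$$
Indeed, $n=g(o)^{-1}g'(o)$ normalizes $B$. Comparing the two transformed holonomies along $\ell_x$ gives $g(x)^{-1}g'(x)\in Hn$.

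For $\Phi\in\mathrm{Cyl}$ and $A\in\bar{\mathcal A}_B$, put
$$\Phi^{\rm av}(A)=\int\Phi(g_AA')\,d\mu_H(A').\tag{7}$$
On a graph, this multiplies each $U_e$ on the right by an independent Haar distributed unitary of $B_{s(e)}(A)$, and takes the mean.

**Lemma 3.** *Let $\nu$ be a finite positive Radon measure on $\bar{\mathcal A}$ with $\int X_{S,f}\Phi\,d\nu=0$ for all $S$, $f$ and $\Phi\in\mathrm{Cyl}$. Then $\int\Phi\,d\nu=\int\Phi^{\rm av}d\nu$ for all $\Phi\in\mathrm{Cyl}$.*

The proof is in the Appendix. Neither gauge nor diffeomorphism invariance is assumed, so the lemma applies to each fermionic matrix element separately.

### D. Inclusion of the fermions

**Proposition 4.** *Every momentum-free positive functional has the form (4), for exactly one family $\sigma$.*

*Existence.* The functional $\omega\circ E$ is positive and bounded on $\mathrm{Cyl}\otimes\mathcal C$, and vanishes on the range of every $X_{S,f}$. For $b\in\mathcal C$, define a Radon measure by
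$$\int\Phi\,d\nu_b=\omega(E(\Phi\otimes b)),$$
and put $\nu=\nu_1$. If $b\ge0$, then $0\le\nu_b\le\|b\|\nu$, and Lemma 3 applies to $\nu_b$. By linearity its conclusion holds for every $b$.

For each finite $V$, the Radon–Nikodym theorem gives density matrices $r_V(A)$ with
$$d\nu_b=\mathrm{Tr}(r_V(A)\,b)\,d\nu,\qquad b\in\mathcal C_V.$$
Those for $V\subset V'$ are compatible almost everywhere.

Let $c\in\mathcal I$ take values in $\mathcal C_V$. Expanding it in a basis of $\mathcal C_V$ gives
$$\omega(c)=\int\mathrm{Tr}\big(r_V(A)\,c^{\rm av}(A)\big)\,d\nu(A).$$
By (1) and (7), $c^{\rm av}(A)=\hat g_A(T_Bc)$ on $\bar{\mathcal A}_B$. Thus (4) holds with
$$\sigma_B(b)=\int_{\bar{\mathcal A}_B}\mathrm{Tr}\big(r_V(A)\,\hat g_A(b)\big)\,d\nu(A),\qquad b\in\mathcal D_B\cap\mathcal C_V .$$
This functional is positive and independent of $V$.

*Uniqueness.* Fix $B_0$ and $b\in\mathcal D_{B_0}\cap\mathcal C_V$. Take a connected graph $\Gamma$ with at least $N^2$ independent loops whose vertices include $V$. Define types and frames for connections on $\Gamma$ as above, using only paths in $\Gamma$.

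Put $c(A)=\hat g(b)$ if $A|_\Gamma$ has type $B_0$ and frame $g$, and put $c(A)=0$ otherwise. By (6) this is well defined. It is a bounded Borel function of finitely many holonomies, and it satisfies (1).

A proper subspace of $B$ meets $H$ in a Haar null set, because $H$ is a connected analytic manifold that spans $B$. Hence $N^2$ independent Haar elements span $B$ almost surely. For $\mu_H$-almost every $A$, the restriction $A|_\Gamma$ therefore has type $B$ and frame $1$. This shows that
$$T_{B_0}c=b,\qquad T_Bc=0\quad(B\ne B_0).$$

Let $\mu$ be the gauge average of $\sum_B\mu_{H_B}$ on the connections of $\Gamma$. Approximate $c$ in $L^1(\mu)$ by smooth functions and apply $E$. Since $\mu$ is gauge invariant, we obtain $c_n\in\mathcal I$ with $c_n\to c$ in $L^1(\mu)$. The function $\|c_n(A)-c(A)\|$ is gauge invariant, so $T_Bc_n\to T_Bc$ for every $B$. Therefore
$$\sigma_{B_0}(b)=\lim_n\omega_\sigma(c_n).\tag{8}$$
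So $\omega_\sigma$ determines $\sigma$. ∎

### E. The classification

**Theorem.**

1. *The formula $\omega=\int_{\mathcal K}\omega_{B,\rho}\,dm(B,\rho)$ is a bijection between Borel probability measures $m$ on $\mathcal K$ and invariant states of $\mathfrak A$.*
2. *The state $\omega_{B,\rho}$ is pure, meaning extremal among all states of $\mathfrak A$, if and only if $\rho$ is a pure state of $\mathcal M_B$.*
3. *Distinct points of $\mathcal K$ give unitarily inequivalent GNS representations.*

*Proof of 1.* By Lemma 2 and Proposition 4, an invariant state equals $\omega_\sigma$ for a unique $\sigma$. Since $T_B$ commutes with diffeomorphisms, each $\sigma_B$ is invariant.

Averaging over $G_B$ gives the unique $G_B$-invariant extension of $\sigma_B$ to $\bigotimes_x\mathcal M_B$. By transitivity on tuples of points, this extension is symmetric under permutations of the factors.

Størmer's theorem [14] states that a symmetric state on a countably infinite tensor power of a unital $C^*$-algebra equals $\int\rho^\otimes dm(\rho)$ for a unique probability measure $m$ on the states of one factor. We apply it to a countably infinite subset of $\Sigma$. Symmetry extends the formula to all of $\Sigma$.

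By uniqueness, the measure is $G_B$-invariant exactly when the functional is. Invariant measures correspond bijectively to measures on the orbit space. Summing over $B$ proves the claim.

*Proof of 2.* Write $\mathcal M_B\cong\bigoplus_j\mathrm{End}\,F_j$. For finite $V$, let $\Pi_V$ be the sum over $j$ of the projections onto the symmetric tensors in $F_j^{\otimes V}$. Any automorphism of $\mathcal M_B$, applied to all factors, fixes $\Pi_V$. Thus $\Pi_V\in\mathcal D_B$.

Let $\rho$ be pure, and suppose $\omega_{B,\rho}=\omega'+\omega''$ with both terms positive. Both are momentum-free. By Proposition 4, $\omega'$ comes from a functional $\sigma'\le\rho^\otimes$ on $\mathcal D_B$.

Purity gives $\rho^\otimes(1-\Pi_V)=0$. Hence $\sigma'(b)=\sigma'(\Pi_Vb\,\Pi_V)$ for $b$ supported in $V$. The right side is unchanged when the factors of $b$ are permuted. On any given $b$, a diffeomorphism acts as a permutation of a sufficiently large finite set. So $\omega'$ and $\omega''$ are invariant, and by part 1 they are multiples of $\omega_{B,\rho}$.

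If $\rho$ is not pure, take $\Pi=\Pi_{\{x,y\}}$ with $x\neq y$. Writing $\rho=\bigoplus_j\rho_j$, we find
$$\rho^\otimes(\Pi)=\tfrac12\sum_j\big[(\mathrm{Tr}\rho_j)^2+\mathrm{Tr}\rho_j^2\big]\in(0,1).$$
Since $\Pi$ commutes with $\rho\otimes\rho$,
$$\rho^\otimes(b)=\rho^\otimes(\Pi b\Pi)+\rho^\otimes\big((1-\Pi)b(1-\Pi)\big).$$
The two terms are positive and not proportional. By Proposition 4 they give a nontrivial decomposition of $\omega_{B,\rho}$.

*Proof of 3.* Fix a box with compact closure in a chart, and let $c\in\mathcal I$ be supported in it. For every graph $\Gamma$, choose a diffeomorphism $\phi_\Gamma$ that moves the support of $c$ off $\Gamma$. Almost every small translation of the box does this.

For $a,a'\in\mathcal I$ supported on $\Gamma$, both the measure and the product state factorize:
$$\omega_{B,\rho}\big(a^\dagger\,\phi_\Gamma(c)\,a'\big)=\omega_{B,\rho}(a^\dagger a')\,\omega_{B,\rho}(c).$$
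By Lemma 1, elements of $\mathcal I$ generate the whole GNS domain from the cyclic vector. As $\Gamma$ grows, the bounded net $\phi_\Gamma(c)$ therefore converges weakly to the scalar $\omega_{B,\rho}(c)$.

The net is the same for all labels, so equivalent representations give the same scalars. If $V$ lies in the box, the graph used for (8) can be drawn there too. These scalars and transitivity thus determine $\sigma$. By part 1 they determine the point of $\mathcal K$. ∎

### F. The Einstein–Maxwell–Dirac system

Put $N=k=2$. Let $|0\rangle$ be the fermionic vector annihilated by all $\psi_1(x)$ and $\psi_2^\dagger(x)$. The particle numbers at a point are $n_\xi=\psi_1^\dagger\psi_1$ and $n_\eta=2-\psi_2^\dagger\psi_2$.

The space of loops and curves of [5], with smooth functions admitted, is $\mathcal V=\mathcal I|0\rangle$. Its elements are Fock-valued functions of $A$, on which $P$ acts as $X$. It carries the three forms
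$$\langle\Psi,\Psi'\rangle_H=\int\big(\Psi(A),\Psi'(A)\big)_{\rm Fock}\,d\mu_H(A).$$
The form with $H=U(2)$ is the scalar product of [6,7]. We call the corresponding state the *standard state*.

**Corollary 1.** *The positive semidefinite forms on $\mathcal V$ that satisfy the reality conditions and normalize $|0\rangle$ are exactly*
$$p_1\langle\,,\rangle_{U(2)}+p_2\langle\,,\rangle_{U(1)\times U(1)}+p_3\langle\,,\rangle_{U(1)},\qquad p_i\ge0,\quad \sum p_i=1 .$$
*Such a form is definite if and only if $p_1>0$. Only $p_1=1$ gives a definite form with a pure state.*

*Proof.* The state $\omega(a)=\langle0|a|0\rangle$ is momentum-free, so Proposition 4 applies without any assumption of diffeomorphism invariance. Each $\sigma_B$ vanishes on all the operators $n_\xi(x)+n_\eta(x)$.

Let $\Pi^0_V$ project onto the empty state at the points of $V$. Since $1-\Pi_V^0\le\sum_{x\in V}(n_\xi+n_\eta)(x)$, we get
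$$\sigma_B(b)=\sigma_B(\Pi^0_Vb\,\Pi^0_V)=\sigma_B(1)\,\langle0|b|0\rangle_{\rm Fock}.$$
This is the stated formula. Conversely, each of the three forms satisfies the reality conditions by Section IV A.

The $U(2)$ form is definite because $\mu_{U(2)}$ is faithful. For independent loops $\alpha,\beta$ at one point, the nonzero vector $(2-W_{\alpha\beta\alpha^{-1}\beta^{-1}})|0\rangle$ is null for both other forms. The last assertion follows from the Theorem. ∎

We turn to the Gauss law. Gauge transformations of $F$ are generated by
$$q(M)=\psi_1^\dagger M\psi_1+\psi_2^\dagger M\psi_2-\mathrm{Tr}M .$$
The Gauss constraint, contracted with a loop holonomy, consists of a term linear in the gauge momentum and the charge
$$Q_\gamma=q(U_\gamma)=K_{11}(\gamma)+K_{22}(\gamma)-W_\gamma .$$
We accordingly say that a momentum-free state *obeys the Gauss law* if $\omega(Q_\gamma^\dagger Q_\gamma)=0$ for all loops.

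For $\omega_{B,\rho}$ and a simple loop, this condition reads $\int_H\mathrm{Tr}(\rho\,q(h)^\dagger q(h))\,dh=0$. It holds exactly when $q(B)$ annihilates the range of $\rho$, that is, when the range lies in the fixed subspace $F^H$. In that case it holds for every loop. Such a $\rho$ is pure on $\mathcal M_B$ exactly when it has rank one.

As a $U(2)$-module, $F\cong\mathrm{End}(\Lambda\mathbb C^2)$, so $\dim F^H$ is the dimension of the commutant of $H$ on $\Lambda\mathbb C^2$. The pure vacua are the rays of $F^H$ modulo $G_B/H$. With $\alpha$ a simple loop, we obtain:

| $H$ | $\omega(W_\alpha^\dagger W_\alpha)$ | $\dim F^H$ | Pure invariant states obeying the Gauss law |
|---|---|---|---|
| $U(2)$ | 1 | 3 | $\mathbb{CP}^2$ |
| $U(1)\times U(1)$ | 2 | 4 | $\mathbb{CP}^3/\mathbb Z_2$ |
| $U(1)$ | 4 | 6 | $\mathbb{CP}^5/SO(3)$ |

Reference [5] also uses the pair annihilation operator $(\tilde\omega|\gamma|\tilde\pi)$ integrated over both ends. In our normalization it is, up to sign, the sum $\sum_{x,y}K_{21}(\gamma_{xy})$ over a nonempty open set of pairs, where $\gamma_{xy}$ joins $x$ to $y$.

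**Corollary 2.** *The standard state is the only invariant state with these three properties:*

1. *one simple loop has $\omega(W_\alpha^\dagger W_\alpha)=1$;*
2. *the Gauss law holds;*
3. *one such sum converges unconditionally on the cyclic vector.*

*Proof.* The standard state has all three properties. Conversely, the first two put the measure $m$ on the sector $H=U(2)$, and on density matrices supported in $F^{U(2)}$. There $n_\xi-n_\eta=q(1)=0$.

An unconditionally convergent sum in a Hilbert space has only countably many nonzero terms. Hence some $K=K_{21}(\gamma)$ with distinct ends annihilates the cyclic vector. Using $\int\bar U_{ba}U_{cd}\,dU=\tfrac12\delta_{bc}\delta_{ad}$, we find
$$0=\omega(K^\dagger K)=\tfrac12\int\rho(n_\xi)\rho(n_\eta)\,dm=\tfrac12\int\rho(n_\xi)^2\,dm .$$
So $\rho$ is the empty state almost everywhere. ∎

## V. Discussion

The classification differs from the uniqueness theorem for the holonomy–flux algebra in three respects.

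1. The gauge invariant algebra has additional sectors even without fermions. They are carried by reducible connections and are finite in number. For the unified field, one of them has purely electromagnetic holonomies.
2. Fermions produce continuous families of inequivalent pure vacua, even in the sector of irreducible connections and after the Gauss law is imposed. Corollary 2 identifies conditions that remove them.
3. The reality conditions on loop variables alone do not fix the scalar product. Corollary 1 gives the whole ambiguity, and shows that every admissible scalar product is diffeomorphism invariant.

The results are kinematical and concern a compact gauge group. They do not treat the complex Ashtekar connection or the Hamiltonian constraint. The proofs use compactly supported test functions and the class of strips in Section III B. We make no claim for an algebra generated only by unsmeared or smoothly embedded strips, or for representations without an invariant cyclic vector.

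## Appendix

We prove Lemma 3 by randomizing one edge at a time.

**1. Almost every point can be avoided.** For a finite set $Y\not\ni o$, let $B^Y(A)$ be the span of the holonomies of loops at $o$ that avoid $Y$. It is a unital algebra. Call $x\ne o$ *exceptional* for $A$ if $B^{\{x\}}(A)\ne B_o(A)$.

If $x\notin Y$, then $B^Y$ and $B^{\{x\}}$ generate $B_o$. To see this, cut any loop into pieces that each avoid $Y$ or avoid $x$, with cut points outside $Y\cup\{x\}$. Then join the cut points to $o$ within the connected set $\Sigma\setminus(Y\cup\{x\})$.

It follows that $B^{Y\cup\{x\}}\subsetneq B^Y$ whenever $x\notin Y$ is exceptional. Otherwise $B^Y\subset B^{\{x\}}$, which would give $B^{\{x\}}=B_o$. Adding exceptional points to $Y$ one at a time thus lowers the dimension at every step. Each connection therefore has fewer than $N^2$ exceptional points.

Let $\mathcal E_x$ be the Borel set of connections for which $x$ is exceptional. For every finite $Y$,
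$$\sum_{x\in Y}\nu(\mathcal E_x)\le N^2\,\nu(\bar{\mathcal A}).$$
Hence $\nu(\mathcal E_x)=0$ for all but countably many $x$.

**2. Strips generate flows at a single point.** Fix a graph $\Gamma$ and an edge $e$. Choose an interior point $x\ne o$ of $e$ with $\nu(\mathcal E_x)=0$, near which $e$ is the upward $x^3$-axis of a chart centred at $x$. Write $e=e_+\circ e_-^{-1}$, where $e_\pm$ start at $x$.

For $h_\pm\in G$, define a homeomorphism $R(h_+,h_-)$ of $\bar{\mathcal A}$ as follows. The holonomy of a short edge leaving $x$ into $\pm x^3>0$ is multiplied on the right by $h_\pm$. Edges that avoid $x$, or lie in the plane $x^3=0$, are unchanged.

Let $\mathcal L$ be the set of loops based at $x$ that pass through $x$ exactly once, along the $x^1$-axis. The map $R$ leaves their holonomies unchanged. For $\gamma\in\mathcal L$ and $z\in\mathbb C$, the formulas
$$Z=zU_\gamma-\bar zU_\gamma^\dagger,\qquad \theta_\tau A=R\big(e^{\tau Z/2},e^{-\tau Z/2}\big)A\tag{A1}$$
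therefore define a flow of homeomorphisms that preserves $\mathrm{Cyl}$.

Let $S$ be a strip with central loop $\gamma$ and with $D$ in the plane $x^3=0$. Given $\Phi\in\mathrm{Cyl}$, choose $f$ with $f(x)=z$ and with support so small that $x$ is its only point where the graph of $\Phi$ leaves $D$. By (2), the generator of (A1) acts on $\Phi$ as $X_{S,f}-X_{S^{-1},\bar f}$.

Applying this to $\Phi\circ\theta_\tau$ gives $\frac d{d\tau}\int\Phi\circ\theta_\tau\,d\nu=0$. A Radon measure is determined by its values on $\mathrm{Cyl}$, so every flow (A1) preserves $\nu$.

**3. These flows supply all of $B_x$.** Take a loop $\beta\circ\alpha\in\mathcal L$, where $\alpha$ runs from $x$ to $o$. For every loop $\ell$ at $o$ avoiding $x$, the loop $\beta\circ\ell\circ\alpha$ also lies in $\mathcal L$. If $A\notin\mathcal E_x$, these holonomies span
$$U_\beta B_oU_\alpha=U_{\beta\circ\alpha}B_x=B_x .$$

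Countably many loops suffice almost everywhere. Indeed, the set on which the holonomies from $\mathcal L$ span at least $n$ dimensions is a union of open sets, on each of which $n$ given holonomies are independent. By inner regularity, countably many of these open sets cover it up to a null set.

We can thus choose $\gamma_1,\gamma_2,\ldots\in\mathcal L$ whose holonomies span $B_x(A)$ on a set $\mathcal A'$ of full measure.

**4. Conditioning.** Consider the data
$$\zeta(A)=\Big((U_{\gamma_j})_j,\ (U_{e'})_{e'\ne e},\ (B_v(A))_v\Big),$$
where $e'$ and $v$ run over the edges and vertices of $\Gamma$. They take values in a standard Borel space.

On $\mathcal A'$ the flows (A1) preserve $\zeta$. This is clear for the first two entries. For the third, cut a loop at $x$ at each passage through $x$. Its new holonomy is a product of old loop holonomies at $x$ and matrices $e^{\pm\tau Z/2}\in B_x$. So $B_x$ cannot grow, and it cannot shrink because it still contains every $U_{\gamma_j}$. The same cutting shows that the holonomy of a path from $x$ to $v$ is multiplied on the right by a unitary of $B_x$. Hence $B_v$ is unchanged too.

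Put $u_\pm=U_{e_\pm}$. For almost every $\zeta$, the conditional distribution of $(u_+,u_-)$ is then invariant under right multiplication by $(e^{Z/2},e^{-Z/2})$, simultaneously for all $\gamma_j$ and all $z\in\mathbb Q+i\mathbb Q$.

The stabilizer of a measure on $G\times G$ is a closed subgroup. Its Lie algebra therefore contains $(Z,-Z)$ for every $Z$ in the real span of these matrices. By step 3, that span is the Lie algebra of the unitary group $H_x$ of $B_x$.

**5. Averaging.** Let $J\subset H_x\times H_x$ be the closed group generated by the pairs $(e^Z,e^{-Z})$, with $Z$ in this Lie algebra. It acts on $H_x$ by $h\mapsto h_+hh_-^{-1}$. The action is transitive, because every element of $H_x$ has the form $e^{2Z}$. Its unique invariant probability measure is the Haar measure of $H_x$. So if $(h_+,h_-)$ is Haar distributed in $J$, then $h=h_+h_-^{-1}$ is Haar distributed in $H_x$.

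Averaging over $J$ leaves the conditional distribution unchanged. It replaces $U_e=u_+u_-^{-1}$ by
$$u_+hu_-^{-1}=U_e\,(u_-hu_-^{-1}),$$
and $u_-hu_-^{-1}$ is Haar distributed in the unitary group of $B_{s(e)}$.

Thus the joint distribution of all edge holonomies and vertex algebras of $\Gamma$ is unchanged when $U_e$ is multiplied on the right by a Haar distributed unitary of $B_{s(e)}$. This statement no longer refers to $x$ or to the loops $\gamma_j$, so it can be applied to every edge in turn. The result is the averaging (7), which proves Lemma 3. ∎
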